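\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Raman scattering in high temperature superconductors:\\
What a flat continuum proves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flat Raman continuum of the high temperature superconductors is commonly
taken as evidence for a marginal Fermi liquid. We prove this inference for
every causal local self energy, at any coupling and without particle-hole
symmetry. At zero temperature the continuum is flat if and only if the damping
is linear in frequency, both up to slowly varying factors, and the two factors
are related by an explicit formula. In a wide band the Raman spectrum also
fixes the quasiparticle weight within universal constants, and a constant
intensity forces a thermal decay rate of at least $2.55\,k_BT/\hbar$. A bound of
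the latter kind survives anisotropic scattering with ladder vertex corrections.
\end{abstract}

\maketitle

\section{Introduction}

Inelastic light scattering gave one of the first signs that the normal state of
the cuprates is not an ordinary metal. Free carriers in a single band cannot
scatter light inelastically at zero momentum transfer, yet the measured
spectra contain a broad continuum of nearly constant intensity \cite{DH}.
Behera, Salian and Ghosh \cite{BSG} stressed that the bismuthates and an organic
superconductor show the same background. They inferred that these metals are
marginal Fermi liquids \cite{Varma}, and on this basis gave a common,
qualitative description of the Raman data in terms of fluctuating valence bond
and charge density wave (CDW) states.

That inference runs from the spectrum to the self energy, whereas the theory has
mostly been developed in the opposite direction. A nearly flat continuum has
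been obtained from marginal \cite{Varma} and nested \cite{VR} Fermi liquids.
Recent work computes the Raman or optical response of particular local models
and compares it in detail with experiment \cite{Michon,Caprara,SS}. Such
calculations do not exclude quite different self energies. The usual inverse
methods either define a two-particle relaxation rate, as in the memory function
analysis \cite{Opel}, or rest on Allen's formula, which is of first order in the
self energy \cite{Allen,MSC,CSH}. That expansion is not controlled when the mass
enhancement diverges. The question is a real one, since a flat continuum has
also been obtained from hot spots with a power law self energy \cite{KC}.

Here we treat the inverse problem without assuming any form for the frequency
dependence of the self energy. We show that (i) the Raman spectrum measures the
quasiparticle weight within the factors $2/3$ and $4/3$; (ii) a flat continuum
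is \emph{equivalent} to marginal damping; (iii) at finite temperature the line
shape bounds the thermal decay rate from both sides with optimal constants, and
determines a particle-hole symmetric self energy completely; and (iv) a constant
intensity forces damping of order $T$ even with anisotropy and vertex
corrections. Statement (ii) is the main result. It holds for a band of finite
width, while the others use the wide band limit.

The closest exact result known to us is the first Matsubara frequency rule of
Maslov and Chubukov \cite{MC}, which exploits the simplicity of the current
bubble at $\Omega=2\pi T$. We use their observation at that frequency. For a
strictly linear damping, the passage from the self energy to the response is
also known \cite{Varma,Michon}. We have not found the converse, or the bounds in
(i), (iii) and (iv), in the literature. The general Planckian bounds of
Refs.~\cite{Chowdhury,QMD} concern information and equilibration, not the
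one-electron self energy.

Section II defines the class of normal states and Sec.~III contains the results
with their proofs. We set $\hbar=k_B=1$.

\section{Local Normal States and Their Polarizability}

We consider one band with a momentum independent self energy. Causality gives
\begin{equation}
\Sigma(w)=\Sigma_\infty+\int\frac{d\mu(x)}{w-x},\qquad
d\mu(x)=\frac{\Gamma(x)}{\pi}\,dx ,
\end{equation}
where $\Gamma(x)=-\im\Sigma(x+i0)$ is the damping and the real constant
$\Sigma_\infty$ includes the chemical potential. We allow $\mu$ to be
\emph{any} finite positive measure. It may depend on temperature, be asymmetric,
and contain poles. With $\zeta(w)=w-\Sigma(w)$, the Green's function and its
spectral measure are
\[
G_\epsilon(w)=\frac1{\zeta(w)-\epsilon}=\int\frac{A_\epsilon(dx)}{w-x}.
\]
The mass enhancement $m$ and the quasiparticle weight $z$ at the scale $\nu>0$
are
\begin{equation}
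m(\nu)=\frac1{z(\nu)}=1-\frac{\im\Sigma(i\nu)}{\nu}
=1+\int\frac{d\mu(x)}{x^2+\nu^2}.
\label{m}
\end{equation}
Note that $m(\nu)$ is nonincreasing and $\nu^2m(\nu)$ is increasing. At $T=0$
the usual residue is $z_0=z(0^+)$. At $T>0$ the customary measure of the residue
is $z(\pi T)$.

The nonresonant electronic Raman intensity is
$I(\omega)=\chi''(\omega)/(1-e^{-\omega/T})$. We take a channel, such as
$B_{1g}$, in which the Raman vertex $\gamma_k$ changes sign under a lattice
symmetry. A local irreducible vertex then produces no vertex corrections
\cite{Khurana,FD}, and
\begin{equation}
\chi''(\omega)=\pi\int d\epsilon\,\rho(\epsilon)\iint
A_\epsilon(dx)A_\epsilon(dy)\,[f(x)-f(y)]\,\delta(\omega-y+x).
\label{bubble}
\end{equation}
Here $f$ is the Fermi function and
$\rho(\epsilon)=\sum_{k\sigma}\gamma_k^2\delta(\epsilon-\epsilon_k)$ per site.
Equation (\ref{bubble}) is exact in the dynamical mean field theory of the
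normal states of the Hubbard, Holstein and Falicov-Kimball models. It is our
starting point for (i)--(iii).

To give the words ``flat'' and ``marginal'' a precise meaning, recall that a
positive function $L$ is slowly varying if $L(t\omega)/L(\omega)\to1$ as
$\omega\to0$, for every $t>0$. Constants and powers of $|\ln\omega|$ are
examples. At $T=0$ write
\begin{equation}
W(\omega)=\int_0^\omega\chi''(x)\,dx=\omega h(\omega),\qquad
M(\omega)=\int_{-\omega}^{\omega}\Gamma(x)\,dx=\omega^2\lambda(\omega).
\end{equation}
The continuum is \emph{flat} if its mean height $h$ is slowly varying. The
liquid is \emph{marginal} if $\lambda$ is slowly varying. The original marginal
Fermi liquid, $\Gamma\simeq\lambda_0|\omega|$, has $\lambda\to\lambda_0$.

We shall work on the imaginary axis, where
\begin{equation}
\chi(i\Omega)=\frac2\pi\int_0^\infty
\frac{\omega\chi''(\omega)\,d\omega}{\omega^2+\Omega^2}
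=-\int d\epsilon\,\rho(\epsilon)\,
T\sum_\nu G_\epsilon(i\nu)G_\epsilon(i\nu-i\Omega).
\label{KK}
\end{equation}
Here $\Omega=\Omega_n=2\pi nT$ with $n\ge1$, and $\nu$ runs over the fermionic
frequencies $\nu_j=(2j+1)\pi T$. At $T=0$ any $\Omega>0$ is allowed and the sum
becomes an integral. Obtaining $\chi(i\Omega)$ from data needs only an
integration.

In the wide band limit $\rho$ is a constant $N$. We then define
\begin{equation}
F(\Omega)=1-\frac{\chi(i\Omega)}N
=\int_{[0,\infty)}\frac{\Omega^2\,P(d\omega)}{\omega^2+\Omega^2},\qquad
P(d\omega)=\frac{2\chi''(\omega)}{\pi N\omega}\,d\omega+P_0\,\delta_0(d\omega),
\label{F}
\end{equation}
where the elastic weight $P_0$ makes the total weight of $P$ equal to one. For
$T>0$ the static sum rule gives $P_0\ge0$. Indeed the static bubble at energy
$\epsilon$ is $-\partial_\epsilon\int f\,dA_\epsilon$, whose integral over
$\epsilon$ is one. At $T=0$ we have $P_0=F(0^+)$, which is nonnegative by
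Eq.~(\ref{sandwich}) below.

To evaluate $F$, subtract from Eq.~(\ref{KK}) the same expression with $\Sigma$
replaced by $\Sigma_\infty$. This is the Lindhard function at $q=0$, so it
vanishes. Since $|\Sigma(i\nu)-\Sigma_\infty|\le\mu(\mathbb R)/|\nu|$, the
difference converges absolutely and we may integrate over $\epsilon$ first. Only
$0<\nu<\Omega$ contributes. With $\nu'=\Omega-\nu$, the $\epsilon$ integral of
the two Green's functions is $2\pi i/[\zeta(i\nu)-\zeta(-i\nu')]$. We obtain the
Matsubara form of the standard wide band formula \cite{MC,Michon},
\begin{equation}
F(\Omega)=\Big\langle\re\frac1K\Big\rangle,\qquad
K=1+\int k\,d\mu,\qquad k=\frac1{(x-i\nu)(x+i\nu')}.
\label{K}
\end{equation}
The brackets denote the average over the $n$ fermionic frequencies in
$(0,\Omega)$, or the uniform average at $T=0$. With
$Q=(x^2+\nu^2)(x^2+\nu'^2)$ we have
\begin{equation}
|k|^2=\frac1Q,\quad \re k=\frac{x^2+\nu\nu'}Q,\quad
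\im k=\frac{x(\nu-\nu')}Q,\quad
\re K=\frac{\nu m(\nu)+\nu'm(\nu')}{\Omega}.
\label{parts}
\end{equation}
For $n=1$ there is a single term, and $F(2\pi T)=z(\pi T)$.

\section{Results for the Raman Continuum}

\noindent\textbf{(i) The quasiparticle weight.}
\emph{In a wide band, for every local self energy, every temperature and every
allowed $\Omega$,}
\begin{equation}
\tfrac23\,z(\Omega/2)\le F(\Omega)\le\tfrac43\,z(\Omega/2).
\label{third}
\end{equation}
\emph{The constant $2/3$ is optimal, and $4/3$ cannot be replaced by $1.332$.}

By the Cauchy-Schwarz inequality and Eq.~(\ref{parts}),
\[
|K|^2\le\Big(1+\int\re k\,d\mu\Big)\Big(1+\int\frac{|k|^2}{\re k}\,d\mu\Big)
=m(\sqrt{\nu\nu'})\,\re K .
\]
Also $\re(1/K)\le1/\re K$ and $\re K\ge m(\Omega)$. Hence
\begin{equation}
\big\langle z(\sqrt{\nu\nu'})\big\rangle\le F(\Omega)
\le\Big\langle\frac1{\re K}\Big\rangle\le z(\Omega).
\label{sandwich}
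\end{equation}
Choose units with $\Omega=2$ and put $\nu=1+u$, $\nu'=1-u$. At $T=0$, $u$ is
uniform on $(-1,1)$. At $T>0$ it runs over the midpoints of $n$ equal
subintervals, so that $\langle u^2\rangle=1/3-1/(3n^2)$. Since $\nu^2m(\nu)$
increases, $z(\sqrt{1-u^2})\ge(1-u^2)z(1)$. Averaging gives the lower bound.

For the upper bound put $b=1+x^2$. The ratio $\re K/m(1)$ is a convex combination
of the number $1$, with weight $1/m(1)$, and of the numbers $b\re k$, with weights
$d\mu/[b\,m(1)]$. By convexity of the reciprocal it is enough to prove
$\langle1/\re k\rangle\le4b/3$ for each $b\ge1$. Now $1/\re k=b+q(u)$, where
\[
q(u)=\frac{4(b-1)u^2}{b-u^2}-u^2
=\Big(3-\frac4b\Big)u^2+4(b-1)\sum_{j\ge2}\frac{u^{2j}}{b^j},
\]
so we need $3\langle q\rangle\le b$. Integration term by term gives
\[
3\int_0^1q\,du=3-\psi(b),\qquad
\psi(b)=24\sum_{j\ge1}\frac{b^{-j}}{(2j+1)(2j+3)} .
\]
Let $\psi_7$ be the sum of the first seven terms. The convex function
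$b+\psi_7(b)$ exceeds $3.0014$ at $b=7/4$. Its slope there lies between $-0.011$
and $0$, and its slope at $b=9/5$ is positive. Its minimum therefore exceeds
$3.0014-0.011/20>3$. This settles $T=0$.

At $T>0$ the case $n=1$ follows from $F(2\pi T)=z(\pi T)$, so let $n\ge2$. The
midpoint rule underestimates the mean of each convex function $u^{2j}$. For
$b\ge4/3$ all coefficients of $q$ are nonnegative, and the $T=0$ result suffices.
For $1\le b<4/3$ the one negative coefficient raises $3\langle q\rangle$ by at
most $(4/b-3)/4$. We then need $b+\psi(b)-1/b\ge9/4$. Keeping the term $j=1$ of
$\psi$ gives $b+3/(5b)\ge1.6$, and the terms $j=2,\dots,5$ add more than $0.66$.
This proves Eq.~(\ref{third}).

For the optimality take $T=0$. The pole $\Sigma=\Delta^2/w$ is the self energy of
a mean field CDW on a nested piece of Fermi surface. For $\Omega\ll\Delta$ it
gives $F\simeq\Omega^2/6\Delta^2$ and $z(\Omega/2)\simeq\Omega^2/4\Delta^2$, so
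the ratio tends to $2/3$. Two equal poles of large weight at $\pm x$, with
$b=7/4$, give the ratio $1+[3-\psi(b)]/3b=1.3327\ldots$, which completes the
proof.

Being linear, Eq.~(\ref{third}) also holds for a sum of bubbles over Fermi surface
patches with different self energies, with $z$ replaced by its
$\gamma_k^2$-weighted mean. This replaces the division into gapped and ungapped
parts \cite{BSG,BM} by an arbitrary one.

\medskip
\noindent\textbf{(ii) Flat is equivalent to marginal.}
\emph{Let $T=0$, and let $\rho\ge0$ be bounded and H\"older continuous. The
following statements are equivalent.}
\begin{itemize}
\item[(a)] \emph{The Raman continuum is flat.}
\item[(b)] \emph{The liquid is marginal, $\zeta(i\nu)$ tends to a real number
$\epsilon_F$ as $\nu\to0$, and $\rho_F=\rho(\epsilon_F)>0$.}
\end{itemize}
\emph{When they hold, as $\omega\to0$,}
\begin{equation}
h(\omega)\sim\rho_F\,\lambda(\omega)z(\omega)^2,\qquad
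\lambda(\omega)\sim
\frac{\rho_F\,h(\omega)}
{\Big[\rho_Fz_0+\dfrac2\pi\displaystyle\int_0^\omega\chi''(x)\frac{dx}x\Big]^2}.
\label{main}
\end{equation}
Here $\sim$ means that the ratio tends to one. The condition on $\rho$ includes
the Gaussian and semicircular bands of dynamical mean field theory. The
existence of a sharp Fermi surface is part of the conclusion from (a).

The difficulty is that Eq.~(\ref{K}) is nonlinear, and (a) gives no initial
control of $\mu$. We first take $\rho=N$. We translate (a) and (b) to the
imaginary axis, prove a bound valid for every $\mu$, and use it to linearize
about the full mass $m$. The finite band is treated last.

\emph{Translation to the imaginary axis.} We use three standard facts about a
slowly varying function $L$ \cite{BGT}. All limits are at zero, and $\omega_0$ is
small and fixed.
\begin{itemize}
\item[(S1)] The limit $L(t\omega)/L(\omega)\to1$ is locally uniform in $t$. For
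$a>0$ one has $\omega^aL^{\pm1}\to0$,
$\int_0^\omega x^{a-1}L\,dx\sim\omega^aL/a$ and
$\int_\omega^{\omega_0}x^{-a-1}L\,dx\sim\omega^{-a}L/a$. Moreover $L(\omega)$ is
negligible compared with both $\int_0^\omega L\,dx/x$ and
$\int_\omega^{\omega_0}L\,dx/x$.
\item[(S2)] (Karamata's Tauberian theorem.) If $U$ is nondecreasing,
$U(0^-)=0$, and the integral below converges, then $U(s)\sim sL(s)$ if and only
if $s\int dU(y)/(y+s)^2\sim L(s)$.
\item[(S3)] (Monotone density.) Let $\phi\ge0$, with $\phi(x)/x^2$
nonincreasing, and fix $a$. If
$\int_1^t\phi(v\Omega)v^{a-1}dv\sim L(\Omega)\int_1^tv^{a-1}dv$ for every
$t>0$, $t\ne1$, then $\phi\sim L$. To see this, compare $\phi(v\Omega)$ with
$t^2\phi(\Omega)$ and let $t\to1$ from each side.
\end{itemize}
The imaginary part of $K$ is odd under $\nu\leftrightarrow\nu'$, so its average
is zero. Thus
\[
B(\Omega)=\langle K\rangle=2\int_0^1v\,m(v\Omega)\,dv ,
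\]
which will be finite whenever we use it. The three logarithmic slopes
\begin{gather*}
\phi_F=\Omega F'=\frac{4\Omega^2}{\pi N}\int\frac{x\,dW(x)}{(x^2+\Omega^2)^2},
\qquad
\phi_m=-\Omega m'=\frac{2\Omega^2}{\pi}\int\frac{dM(x)}{(x^2+\Omega^2)^2},\\
\phi_B=-\Omega B'=2\int_0^1v\,\phi_m(v\Omega)\,dv
\end{gather*}
are each $\Omega^2$ times a nonincreasing function.

Integration by parts and (S1) show that $W\sim\omega L$ is equivalent to
$\int_0^\omega x\,dW\sim\omega^2L/2$. By (S2) with $s=\Omega^2$, this is
equivalent to $\phi_F\sim2L/\pi N$. Hence, by (S1) and (S3) with $a=0$,
\begin{equation}
h\sim L\iff
F(t\Omega)-F(\Omega)\sim\frac{2L(\Omega)}{\pi N}\ln t\quad\text{for all }t\ne1.
\label{T1}
\end{equation}
Likewise $M\sim\omega^2L$ is equivalent to $\phi_m\sim2L/\pi$. This implies
$\phi_B\sim2L/\pi$ by (S1). The converse follows from (S3) with $a=2$, because
$2\int_1^tv\phi_m(v\Omega)dv=t^2\phi_B(t\Omega)-\phi_B(\Omega)$. Therefore
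\begin{equation}
\lambda\sim L\iff
B(\Omega)-B(t\Omega)\sim\frac{2L(\Omega)}{\pi}\ln t\quad\text{for all }t\ne1.
\label{T2}
\end{equation}

\emph{A bound for every self energy.} Let $g(\nu)=\nu z'(\nu)=z^2\phi_m$. From
Eq.~(\ref{m}), $0\le g\le2$ and $\nu^2g(\nu)$ is nondecreasing. We claim that
\begin{equation}
g(\Omega)\le\frac8\Omega\int_0^{2\Omega}[F(8x)-F(x)]\,dx .
\label{apriori}
\end{equation}
Put $\xi=4\sqrt{1-u^2}$ with $u$ uniform on $(-1,1)$. The probability that
$\xi>t$ is $p(t)=\sqrt{1-t^2/16}$. Use the first bound of Eq.~(\ref{sandwich}) at
$8x$ and the last one at $x$. This gives
\begin{align*}
F(8x)-F(x)&\ge\langle z(\xi x)-z(x)\rangle
=\int_1^4p(t)g(tx)\frac{dt}t-\int_0^1[1-p(t)]g(tx)\frac{dt}t\\
&\ge\frac5{16}\,g(x)-\frac1{16}\int_0^1t\,g(tx)\,dt .
\end{align*}
In the first integral we kept $1\le t\le2$, where $p\ge\sqrt3/2$ and
$g(tx)\ge g(x)/t^2$. In the second we used $1-p\le t^2/16$.

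Now integrate over $0<x<2\Omega$ and let $X(y)=\int_0^yg\,dx$. The last integral
becomes $\int_0^1X(2t\Omega)\,dt\le X(2\Omega)$. The integrated right side is thus
at least $X(2\Omega)/4$. Finally
$X(2\Omega)\ge g(\Omega)\int_\Omega^{2\Omega}(\Omega/x)^2dx=\Omega g(\Omega)/2$,
which proves Eq.~(\ref{apriori}).

\emph{Linearization.} Suppose that $M(x)\le x^2L(x)$ for small $x$, where $L$ is
slowly varying and $zL\to0$. We claim that
\begin{equation}
F\sim z,\qquad \frac1F=B+O(zL^2)=B+o(L).
\label{linear}
\end{equation}
Since $\max(\nu,\nu')\ge\Omega/2$, the definition of $k$ gives
\[
\Big|k-\frac1{x^2+\Omega^2}\Big|\le
\begin{cases}3/(\Omega|x|),&|x|\le\Omega,\\ 2\Omega/|x|^3,&|x|>\Omega.\end{cases}
\]
Integration by parts and (S1) yield
\[
\int_{|x|\le\Omega}\frac{d\mu}{|x|}=O(\Omega L),\qquad
\int_{|x|>\Omega}\frac{d\mu}{|x|^3}=O(L/\Omega).
\]
So $K=m(\Omega)+O(L)$ uniformly in $\nu$, and also $B=m+O(L)$. Average the
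identity
\[
\frac1K=\frac1B-\frac{K-B}{B^2}+\frac{(K-B)^2}{B^2K}.
\]
The middle term drops out, leaving $F=1/B+O(z^3L^2)$. This is
Eq.~(\ref{linear}).

\emph{Flat implies marginal in a wide band.} Let $h$ be slowly varying. By
Eq.~(\ref{T1}),
\[
F(\Omega)\ge F(\Omega)-F(\Omega/t)\sim\frac{2h}{\pi N}\ln t
\]
for arbitrarily large $t$. Hence $h/F\to0$, and $F$ is slowly varying. Equations
(\ref{third}) and (\ref{sandwich}), with $z(\Omega/2)\ge z(\Omega)/4$, give
$z/6\le F\le z$. Equation (\ref{apriori}) gives $g=O(h)$, and so
$\phi_m=O(h/F^2)$. Restricting the integral that defines $\phi_m$ to
$x\le\Omega$ shows that $M(\Omega)\le2\pi\Omega^2\phi_m(\Omega)$.

The hypothesis of Eq.~(\ref{linear}) therefore holds with $L$ a constant multiple
of $h/F^2$, for which $zL=O(h/F)\to0$. Consequently
\[
B(\Omega)-B(t\Omega)=\frac{F(t\Omega)-F(\Omega)}{F(t\Omega)F(\Omega)}+o(L)
\sim\frac2\pi\,\frac h{NF^2}\,\ln t .
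\]
By Eq.~(\ref{T2}) the liquid is marginal, with $\lambda\sim h/NF^2\sim h/Nz^2$.

\emph{Marginal implies flat in a wide band.} Let $\lambda$ be slowly varying.
Then
\[
m(\Omega)-1=\frac2\pi\int_0^\infty\frac{xM(x)\,dx}{(x^2+\Omega^2)^2}
\ge\frac1{2\pi}\int_\Omega^{\omega_0}\lambda(x)\frac{dx}x ,
\]
so $z\lambda\to0$ by (S1). Equations (\ref{linear}) and (\ref{T2}), with
$L=\lambda$, give $F\sim z$ and
$1/F(\Omega)-1/F(t\Omega)\sim(2\lambda/\pi)\ln t$. Thus $F$ is slowly varying and
$F(t\Omega)-F(\Omega)\sim(2\lambda z^2/\pi)\ln t$. By Eq.~(\ref{T1}),
$h\sim N\lambda z^2$.

\emph{The finite band.} At $T=0$, Eq.~(\ref{bubble}) reads
$W=\pi\int\rho(\epsilon)\,w_\epsilon\,d\epsilon$. Here $w_\epsilon$ is the weight
that $A_\epsilon\otimes A_\epsilon$ gives to $x<0<y\le x+\omega$. (An atom of
$A_\epsilon$ at zero occurs for at most one $\epsilon$ and can be ignored.) Let
$W_1$ be the same integral with $\rho=1$, and write $\zeta(i\omega)=R+iY$, where
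$Y=\omega/z(\omega)$. Since
$A_\epsilon([-\omega,\omega])\le2\omega|\im G_\epsilon(i\omega)|$,
\begin{equation}
w_\epsilon\le\tfrac14A_\epsilon([-\omega,\omega])^2
\le\frac{\omega^2Y^2}{[(\epsilon-R)^2+Y^2]^2},\qquad
W_1\le\frac{\pi^2}2\,\omega z(\omega).
\label{w}
\end{equation}
If the continuum is flat, this gives $h=O(z)$, and so $m(\nu)=O(\nu^{-1/2})$. If
the liquid is marginal, the same estimate follows from $\phi_m\sim2\lambda/\pi$.

In either case $|\zeta'(i\nu)|\le m(\nu)$ is integrable at zero and $Y\to0$. Hence
$\zeta(i\omega)=\epsilon_F+O(\omega^{1/2})$ with $\epsilon_F$ real. Let
$0<\theta\le1$ be the H\"older exponent of $\rho$. Then
$|\rho(\epsilon)-\rho_F|\le C(|\epsilon-R|^\theta+|R-\epsilon_F|^\theta)$, and
Eq.~(\ref{w}) gives
\begin{equation}
|W-\rho_FW_1|\le C'\omega z\,(Y^\theta+|R-\epsilon_F|^\theta)
=O(\omega^{1+\theta/2}).
\end{equation}
This error is negligible against $\omega$ times any slowly varying function.
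Under (a) it forces $\rho_F>0$ and $W_1\sim W/\rho_F$. Under (b) it gives
$W\sim\rho_FW_1$. The wide band results now prove the equivalence and the first
relation in Eq.~(\ref{main}).

For the second relation, integrate $\nu z'=z^2\phi_m\sim2h/\pi\rho_F$ to get
\[
z(\omega)-z_0\sim\frac2{\pi\rho_F}\int_0^\omega h\,\frac{dx}x
\sim\frac2{\pi\rho_F}\int_0^\omega\chi''\,\frac{dx}x .
\]
The last two integrals differ by $h(\omega)$, which is negligible by (S1).
Substitution in the first relation completes the proof of (ii).

The proof also covers an integrable $\rho$ with two dimensional van Hove
singularities, if one assumes that $\zeta(i\nu)$ tends to a real point near which
$\rho$ is H\"older continuous. By Eq.~(\ref{w}), energies away from that point
contribute only $O(\omega^2)$ to $W$.

Result (ii) sharpens the inference of Ref.~\cite{BSG} as well as proving it. It
excludes every damping $|\omega|^\alpha$ with $\alpha\ne1$, and every damping for
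which $\lambda$ keeps oscillating periodically in $\ln\omega$. Since
$z\lambda\to0$, the height $h$ must tend slowly to zero, and the way it does so
identifies the liquid. For instance, if $z_0=0$ and $h\sim c|\ln\omega|^{-p}$
with $p>1$, then
\begin{equation}
\lambda(\omega)\sim\frac{\pi^2(p-1)^2\rho_F}{4c}\,|\ln\omega|^{p-2}.
\end{equation}
In particular, $\lambda\to\lambda_0>0$ if and only if $z_0=0$ and
$h\sim\pi^2\rho_F/(4\lambda_0\ln^2\omega)$.

\medskip
\noindent\textbf{(iii) Finite temperature.}
We return to the wide band and write $F_n=F(\Omega_n)$. Define the thermally
averaged damping and the associated decay rate by
\begin{equation}
\bar\Gamma=\frac{12(\pi T)^3}{\pi}\int
\frac{\Gamma(x)\,dx}{(x^2+\pi^2T^2)(x^2+9\pi^2T^2)},\qquad
\frac1\tau=2z(\pi T)\,\bar\Gamma .
\label{rate}
\end{equation}
The weight in this average is normalized to one. In a Fermi liquid
$\bar\Gamma=O(T^2)$. The ratio $r=F_1/F_2$ depends only on the shape of $P$, so it
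needs no absolute calibration of the intensity.

\emph{For every local self energy,}
\begin{equation}
4\pi T(1-r)\le\frac1\tau\le12\pi T(1-r),
\label{planck}
\end{equation}
\emph{and both constants are optimal. If $\Gamma$ is even, the left inequality is
an equality, and the numbers $F_n$ determine $\Gamma$ uniquely.}

For $n=2$ the two terms of Eq.~(\ref{K}) are complex conjugates. So take
$\nu=\pi T$ and $\nu'=3\pi T$, for which $1/F_2=\re K+(\im K)^2/\re K$. Put
\[
\delta m=m(\pi T)-m(3\pi T)=8\pi^2T^2\int\frac{d\mu}Q=\frac{2\bar\Gamma}{3\pi T}.
\]
Equation (\ref{parts}) gives $\re K=1/F_1-\frac34\delta m$. With the
Cauchy-Schwarz inequality it also gives
\[
(\im K)^2\le4\pi^2T^2\int\frac{d\mu}Q\int\frac{x^2d\mu}Q
\le\tfrac12\,\delta m\,\re K .
\]
Hence $\frac14\delta m\le1/F_1-1/F_2\le\frac34\delta m$. Multiplying by $F_1$ and
using $1/\tau=3\pi TF_1\,\delta m$ proves Eq.~(\ref{planck}). For even $\Gamma$ we
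have $\im K=0$, which gives equality on the left. Equality on the right is
approached by a single pole at $x\gg T$ with weight much larger than $x^2$.

For even $\Gamma$ set $y_j=(2j+1)m(\nu_j)$. Equation (\ref{K}) becomes
$F_n=\sum_{j=0}^{n-1}2/(y_j+y_{n-1-j})$. This system is triangular, with the
solution
\begin{equation}
y_0=\frac1{F_1},\qquad
y_{n-1}=4\Big[F_n-\sum_{j=1}^{n-2}\frac2{y_j+y_{n-1-j}}\Big]^{-1}-y_0
\quad(n\ge2).
\label{recursion}
\end{equation}
It fixes $\Sigma(i\nu_j)-\Sigma_\infty=-i\nu_j[m(\nu_j)-1]$ for all $j$. The
difference of two such self energies is bounded and analytic for $\im w>T$. It
vanishes at the points $i\nu_j$, which violate the Blaschke condition because
$\sum_j1/\nu_j=\infty$. It is therefore zero, and (iii) is proved.

The recursion holds at any coupling. It is also homogeneous: if the first few
$F_n$ depend on $T$ only through a common factor, so do the corresponding
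$z(\nu_j)$, and conversely. In this sense $\omega/T$ scaling passes exactly between
the Raman response and the self energy.

We now apply Eq.~(\ref{planck}) to the constant background discussed in
Ref.~\cite{BSG}. \emph{Suppose that $P_0=0$, and that the largest and smallest
values of $I(\omega)>0$ on $0<\omega<30T$ differ by at most a factor $\kappa$.
Whatever the spectrum is at higher frequencies,}
\begin{equation}
1-r\ge\frac{0.203}\kappa,\qquad \frac1r-1\ge\frac{0.255}\kappa,\qquad
\frac1\tau\ge\frac{2.55\,T}\kappa .
\label{flatT}
\end{equation}
Let $c_n=\Omega_n^2/(\omega^2+\Omega_n^2)$. The first two quantities are
$\int(c_2-c_1)\,dP$ divided by $\int c_2\,dP$ and by $\int c_1\,dP$, respectively.
Since $c_2/c_1$ increases with $\omega$, discarding the weight above $30T$ can only
lower them. Within the window all integrands are positive, so replacing $I$ by a
constant changes each ratio by at most the factor $\kappa$. For constant $I$ the
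integrals are proportional to
\[
J_n=\int_0^{30}\frac{1-e^{-x}}x\,\frac{(2\pi n)^2\,dx}{x^2+(2\pi n)^2}
=\operatorname{Cin}(2\pi n)-\tfrac12\ln\Big[1+\Big(\frac{2\pi n}{30}\Big)^2\Big],
\]
up to an error below $e^{-30}$, where
$\operatorname{Cin}(y)=\int_0^y(1-\cos t)\,dt/t$. The values
$\operatorname{Cin}(2\pi)=2.4377$ and $\operatorname{Cin}(4\pi)=3.1144$ give
$J_1=2.4162$ and $J_2=3.0335$. Equation (\ref{flatT}) follows.

The hypothesis must hold down to zero frequency. A Fermi liquid escapes the bound
by having a narrow central peak, which in an experiment could be hidden under the
elastic line.

\medskip
\noindent\textbf{(iv) Anisotropy and vertex corrections.}
Finally we drop locality, and let the carriers exchange a collective mode with
arbitrary momentum dependence, such as a CDW or spin fluctuation. We use wide band
Eliashberg theory with the full ladder of vertex corrections
\cite{Holstein,Allen}, treating the mode as a given bath. Its coupling at the
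frequency $2\pi jT$ is a kernel $\Lambda_j(k,k')$ on the Fermi surface. This kernel
is symmetric, nonnegative and nonincreasing in $j$, because the mode has a positive
spectral function. We assume that $D_j(k)=\int_{k'}\Lambda_j(k,k')$ is bounded.
Let $\bar\Gamma_k$ be the average (\ref{rate}) at the point $k$. \emph{For every
such interaction and every Raman vertex,}
\begin{equation}
\sup_k\bar\Gamma_k\ge\pi T\Big(\frac1r-1\Big).
\label{vertex}
\end{equation}
\emph{Under the hypothesis of Eq.~(\ref{flatT}), therefore,
$\sup_k\bar\Gamma_k\ge0.80\,T/\kappa$.}

Normalize $\gamma$ so that $(\gamma,\gamma)=\int_k\gamma_k^2=1$. The self energy
and the ladder equations at $\Omega_n$ are
\begin{gather*}
m_k(\nu_j)=1+\frac{D_0+2D_1+\dots+2D_j}{2j+1},\\
\varphi_j+\frac1n\sum_{l=0}^{n-1}
\big(D_{|j-l|}\varphi_j-\Lambda_{|j-l|}\varphi_l\big)=\gamma,\qquad
F_n=\frac1n\sum_{j=0}^{n-1}(\gamma,\varphi_j).
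\end{gather*}
Here $\varphi_j(k)$ is the dressed vertex divided by $K$ at $\nu=\nu_j$. The first
line gives $\bar\Gamma_k=\frac32\pi T\,\delta m_k=\pi T(D_0-D_1)$.

Put $\mathcal L_j=D_j-\Lambda_j$, so that
$(\varphi,\mathcal L_j\varphi)=\frac12\iint\Lambda_j(\varphi_k-\varphi_{k'})^2\ge0$.
Solving the ladder equations for $n=1$ and $n=2$ gives
\[
F_1=\big(\gamma,(1+\mathcal L_0)^{-1}\gamma\big),\qquad
F_2=(\gamma,\varphi),\qquad
\varphi=\big[1+\tfrac12(\mathcal L_0+\mathcal L_1)\big]^{-1}\gamma .
\]
In particular $(\varphi,\varphi)\le F_2$. By the Cauchy-Schwarz inequality,
\[
F_2^2\le F_1\,\big(\varphi,(1+\mathcal L_0)\varphi\big)
=F_1\Big[F_2+\tfrac12\big(\varphi,(\mathcal L_0-\mathcal L_1)\varphi\big)\Big].
\]
The kernel $\Lambda_0-\Lambda_1$ is nonnegative, and
$(\varphi_k-\varphi_{k'})^2\le2\varphi_k^2+2\varphi_{k'}^2$. The last term in the
bracket is therefore at most
$\int_k(D_0-D_1)\varphi_k^2\le F_2\sup_k\bar\Gamma_k/\pi T$. Dividing by $F_1F_2$
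proves Eq.~(\ref{vertex}). The bound on $1/r-1$ in Eq.~(\ref{flatT}) used only the
line shape, so it applies here as well.

In conclusion, for one band with local correlations a flat Raman continuum and
marginal damping are the same property, and Eq.~(\ref{main}) converts one into the
other. At finite temperature a constant intensity forces damping of at least order
$T$, and this persists with anisotropy and ladder vertex corrections. These
statements concern nonresonant scattering in the normal state. They do not cover
interband scattering or direct scattering by pairs of collective modes. Nor do they
decide between valence bond and CDW fluctuations as the source of the damping, or
bear on the pairing mechanism. They do show that any local model of either kind
which produces the flat continuum must have a marginal self energy.

\begin{thebibliography}{99}
\bibitem{DH} T. P. Devereaux and R. Hackl, Rev. Mod. Phys. \textbf{79}, 175 (2007).
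\bibitem{BSG} S. N. Behera, U. A. Salian and H. Ghosh, \emph{Raman scattering in
high temperature superconductors: An integrated view}, arXiv preprint (February
1996).
\bibitem{Varma} C. M. Varma, P. B. Littlewood, S. Schmitt-Rink, E. Abrahams and
A. E. Ruckenstein, Phys. Rev. Lett. \textbf{63}, 1996 (1989).
\bibitem{VR} A. Virosztek and J. Ruvalds, Phys. Rev. B \textbf{45}, 347 (1992).
\bibitem{Michon} B. Michon \emph{et al.}, Nat. Commun. \textbf{14}, 3033 (2023);
arXiv:2205.04030.
\bibitem{Caprara} S. Caprara, S. Bhattacharyya, C. Di Castro, G. Mirarchi,
G. Seibold and M. Grilli, arXiv:2607.08476.
\bibitem{SS} D. \v{S}krgi\'c and D. Stojkovic, arXiv:2610.35939.
\bibitem{Opel} M. Opel \emph{et al.}, Phys. Rev. B \textbf{61}, 9752 (2000).
\bibitem{Allen} P. B. Allen, Phys. Rev. B \textbf{3}, 305 (1971).
\bibitem{MSC} F. Marsiglio, T. Startseva and J. P. Carbotte, Phys. Lett. A
\textbf{245}, 172 (1998).
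\bibitem{CSH} J. P. Carbotte, E. Schachinger and J. Hwang, Phys. Rev. B
\textbf{71}, 054506 (2005).
\bibitem{KC} P. Krotkov and A. V. Chubukov, Phys. Rev. B \textbf{74}, 014509
(2006); arXiv:cond-mat/0604675.
\bibitem{MC} D. L. Maslov and A. V. Chubukov, Phys. Rev. B \textbf{86}, 155137
(2012); Rep. Prog. Phys. \textbf{80}, 026503 (2017).
\bibitem{Chowdhury} D. Chowdhury, arXiv:2602.04953.
\bibitem{QMD} M. Qi, A. Milekhin and L. Delacr\'etaz, arXiv:2602.17638.
\bibitem{Khurana} A. Khurana, Phys. Rev. Lett. \textbf{64}, 1990 (1990).
\bibitem{FD} J. K. Freericks and T. P. Devereaux, Phys. Rev. B \textbf{64},
125110 (2001).
\bibitem{BM} G. Bilbro and W. L. McMillan, Phys. Rev. B \textbf{14}, 1887 (1976).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
Variation} (Cambridge University Press, 1987), Chap.~1.
\bibitem{Holstein} T. Holstein, Ann. Phys. (N.Y.) \textbf{29}, 410 (1964).
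\end{thebibliography}

\end{document}
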